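\documentclass[12pt]{article}
\usepackage{amssymb, amsmath}
\usepackage[margin=1in]{geometry}
\begin{document}

\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Prop}[The]{Proposition}
\newtheorem{Rem}[The]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\Vol}{\mathrm{Vol}\,}

\begin{center}
{\Large\bf Short Proofs of the Volume and Self-Intersection Bounds for Differences of Two Nef Classes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1ex}

\noindent {\small {\bf Abstract.} Suppose that two nef $(1,\,1)$-classes on a compact K\"ahler $n$-fold satisfy $M:=\{\alpha\}^n - n\,\{\alpha\}^{n-1}.\,\{\beta\}>0$. A theorem of Popovici states that $\{\alpha-\beta\}^n\geq M$, and Tosatti has recently shown that $\Vol(\{\alpha-\beta\})\geq M$. We give short proofs of both results. The first holds because the terms of the binomial expansion of $\{\alpha-\beta\}^n$ decrease, a fact that needs only a linear elliptic equation. The second follows from a single smooth Monge-Amp\`ere equation, the arithmetic-geometric mean inequality and the Hahn-Banach theorem. We also show by an example that an intermediate statement in the original proof of the first result fails in every dimension $n\geq 3$.}

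\section{Introduction}

Throughout, $X$ is a connected compact K\"ahler manifold of dimension $n\geq 2$ (the theorems below are trivial on curves). We consider {\bf nef} classes $\{\alpha\}, \{\beta\}\in H^{1,\,1}_{BC}(X,\,\R)$, i.e. limits of K\"ahler classes, for which
\begin{equation}\label{eqn:M}M:=\{\alpha\}^n - n\,\{\alpha\}^{n-1}.\,\{\beta\} >0.\end{equation}
The size of their difference can be measured by its top self-intersection number or by its {\bf volume}. The latter is defined in [Bou02] by
$$\Vol(\{\theta\}):=\sup\limits_{T\in\{\theta\},\,T\geq 0}\int_X T_{ac}^n,$$
where $T_{ac}$ is the absolutely continuous part of the closed positive current $T$ and the supremum of the empty set is $0$. In general, neither of these two numbers dominates the other.

The transcendental Morse inequality conjectured in [BDPP13, Conjecture 10.1, $(ii)$] is the bound $\Vol(\{\alpha-\beta\})\geq M$. Building on work of Chiose [Chi16] and Xiao [Xia15], Popovici showed in [Pop16] that this volume is positive. The main theorem of his subsequent paper [Pop17], whose arXiv numbering we follow, is this.

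\begin{The}([Pop17, Theorems 1.2 and 1.3])\label{The:self} For {\bf nef} classes $\{\alpha\}, \{\beta\}$ satisfying (\ref{eqn:M}),
$$\{\alpha - \beta\}^n \geq \{\alpha\}^n - n\,\{\alpha\}^{n-1}.\,\{\beta\}.$$
In particular, $\Vol(\{\alpha-\beta\})\geq M$ whenever $\Vol(\{\alpha-\beta\})\geq\{\alpha-\beta\}^n$.
\end{The}

The argument in [Pop17] is an induction on the bidegree that combines Yau's theorem, the regularisation of currents and the Schauder fixed point theorem. In section \ref{section:intersection} we replace it with a few lines about an alternating sum. Their only input is the classical Hovanskii-Teissier inequality, which we prove in full in the Appendix by solving one linear equation. A new route is in fact needed: section \ref{section:example} gives a counterexample to a statement used in that induction.

The conjecture itself was proved for projective $X$ by Witt Nystr\"om [WN19], and recently in general by Tosatti. (See also [LMMQ26] for a heat kernel approach to a stronger conjecture.)

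\begin{The}([Tos26, Theorem 1.1])\label{The:volume} For {\bf nef} classes $\{\alpha\}, \{\beta\}$ satisfying (\ref{eqn:M}),
$$\Vol(\{\alpha - \beta\}) \geq \{\alpha\}^n - n\,\{\alpha\}^{n-1}.\,\{\beta\}.$$
\end{The}

This removes the extra hypothesis from the second assertion of Theorem \ref{The:self}. It also contains the volume estimates of [Pop17, Theorem 1.4], whose right-hand sides are at most $M$. Tosatti constructs a positive current in $\{\beta\}$ supported on a Lebesgue null set and regularises it. He then solves a degenerating sequence of Monge-Amp\`ere equations and estimates the singular part of a weak limit of the solutions, before concluding by duality. Our proof, in sections \ref{section:M-A} and \ref{section:volume}, replaces everything that precedes the duality with the single equation
$$\widetilde\alpha^n=\gamma^n+n\,\beta\wedge\gamma^{n-1},$$
where $\gamma$ is a suitably scaled {\it Gauduchon metric}, i.e. a Hermitian metric with $\partial\bar\partial\gamma^{n-1}=0$. It is solved by Yau's theorem, the only deep result we use.

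\begin{The}([Yau78])\label{The:Yau} If $\alpha$ is a K\"ahler metric on $X$, every smooth positive volume form of total mass $\{\alpha\}^n$ equals $\widetilde\alpha^n$ for some K\"ahler metric $\widetilde\alpha\in\{\alpha\}$.
\end{The}

The strategy of putting a Gauduchon metric on the right-hand side of a Monge-Amp\`ere equation and then dualising comes from [Chi16], [Xia15] and [Pop16]. Right-hand sides with two terms occur in [BDPP13, Appendix] and in [Tos26]. The duality goes back to Sullivan [Sul76] and Lamari [Lam99], and our Lemma \ref{Lem:duality} is a variant, with a shorter proof, of [Tos26, Proposition 2.3]. To our knowledge, the new points are the alternating sum argument, the above equation with its pointwise estimate (Lemma \ref{Lem:pointwise}), and the counterexample. The proofs of the two theorems are independent of each other and use no result from [Pop17] or [Tos26].

In both proofs {\it we may assume that $\alpha$ and $\beta$ are K\"ahler metrics}. Indeed, adding the same small K\"ahler class to $\{\alpha\}$ and to $\{\beta\}$ makes them K\"ahler, leaves their difference unchanged and changes $M$ by an arbitrarily small amount.

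\section{Intersection numbers}\label{section:intersection}

\noindent {\it Proof of Theorem \ref{The:self}.} For $0\leq k\leq n$, put
$$s_k:=\{\alpha\}^{n-k}.\,\{\beta\}^k>0 \hspace{3ex}\mbox{and}\hspace{3ex} A_k:=\binom{n}{k}\,s_k.$$
The Hovanskii-Teissier inequalities $s_{k-1}\,s_{k+1}\leq s_k^2$ (Proposition \ref{Prop:HT}) say that the ratios $s_{k+1}/s_k$ are non-increasing. By (\ref{eqn:M}), the first of them is less than $1/n$. Hence
\begin{equation}\label{eqn:ratio}\frac{A_{k+1}}{A_k}=\frac{n-k}{k+1}\cdot\frac{s_{k+1}}{s_k}<\frac{1}{k+1}\leq 1, \hspace{3ex} 0\leq k\leq n-1.\end{equation}
With $A_k:=0$ for $k>n$, the binomial formula now gives
$$\{\alpha-\beta\}^n=(A_0-A_1)+(A_2-A_3)+(A_4-A_5)+\cdots\geq A_0-A_1=M.$$
The second assertion of the theorem follows at once. \hfill $\Box$

\begin{Rem}\label{Rem:upper}{\rm Grouping the terms the other way and using $A_1\geq 2A_2$ and $A_2\geq A_n$, we also get $\{\alpha-\beta\}^n\leq A_0-A_1+A_2\leq A_0-A_n=\{\alpha\}^n-\{\beta\}^n$.}\end{Rem}

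\section{Application of a Monge-Amp\`ere equation}\label{section:M-A}

We now turn to the volume, beginning with a pointwise inequality.

\begin{Lem}\label{Lem:pointwise} If three Hermitian metrics satisfy $\alpha^n=\gamma^n+n\,\beta\wedge\gamma^{n-1}$, then
\begin{equation}\label{eqn:pointwise}\alpha\wedge\gamma^{n-1}+\alpha^{n-1}\wedge\beta\geq\gamma^n+2\,\beta\wedge\gamma^{n-1}.\end{equation}
\end{Lem}

\noindent {\it Proof.} At a given point, choose coordinates in which $\gamma$ is the identity matrix and $\alpha$ is diagonal with entries $a_1\geq\dots\geq a_n>0$. Let $b_1,\dots,b_n>0$ be the diagonal entries of $\beta$ and let $b$ be their sum, so that $n\,\beta\wedge\gamma^{n-1}=b\,\gamma^n$. The hypothesis reads $a_1\cdots a_n=1+b$. Thus $a_1=x+bx$, where $x:=1/(a_2\cdots a_n)$. Since the $n$ numbers $x, a_2,\dots, a_n$ have product $1$, their sum is at least $n$. Therefore
$$\frac{n\,\alpha\wedge\gamma^{n-1}}{\gamma^n}=(x+a_2+\dots+a_n)+bx\geq n+bx.$$
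Since $a_1$ is the largest entry, we also have
$$\frac{n\,\alpha^{n-1}\wedge\beta}{\gamma^n}=\sum_{j=1}^n b_j\prod_{l\neq j}a_l\geq b\,a_2\cdots a_n=\frac{b}{x}.$$
As $x+1/x\geq 2$, the two expressions add up to at least $n+2b$. This is (\ref{eqn:pointwise}). \hfill $\Box$

\begin{Prop}\label{Prop:degree} Let $\alpha,\beta$ be K\"ahler metrics satisfying (\ref{eqn:M}). For every Gauduchon metric $\gamma$,
\begin{equation}\label{eqn:degree}\int_X(\alpha-\beta)\wedge\gamma^{n-1}\geq M^{\frac{1}{n}}\,\bigg(\int_X\gamma^n\bigg)^{\frac{n-1}{n}}.\end{equation}
\end{Prop}

\noindent {\it Proof.} Put $V:=\int_X\gamma^n$ and $B:=\int_X\beta\wedge\gamma^{n-1}$. Both sides of (\ref{eqn:degree}) are homogeneous of degree $n-1$ in $\gamma$, so we may multiply $\gamma$ by a positive constant to achieve $V+nB=\{\alpha\}^n$. Theorem \ref{The:Yau} then provides a K\"ahler metric $\widetilde\alpha\in\{\alpha\}$ with
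$$\widetilde\alpha^n=\gamma^n+n\,\beta\wedge\gamma^{n-1}.$$
Integrate (\ref{eqn:pointwise}) for $\widetilde\alpha,\beta,\gamma$. Because $\partial\bar\partial\gamma^{n-1}=0$ and $d\beta=0$, the integrals depend only on the class of $\widetilde\alpha$, and we obtain
$$\int_X\alpha\wedge\gamma^{n-1}+\{\alpha\}^{n-1}.\,\{\beta\}\geq V+2B.$$
Subtracting $B$ and using $B=(\{\alpha\}^n-V)/n$, we get
$$\int_X(\alpha-\beta)\wedge\gamma^{n-1}\geq V+B-\{\alpha\}^{n-1}.\,\{\beta\}=\frac{(n-1)\,V+M}{n}\geq M^{\frac{1}{n}}\,V^{\frac{n-1}{n}},$$
where the last step is the arithmetic-geometric mean inequality. \hfill $\Box$

\section{Volume and Gauduchon metrics}\label{section:volume}

It remains to convert (\ref{eqn:degree}) into a positive current. We apply the Hahn-Banach theorem to an open cone of smooth forms. This avoids the compactness and semicontinuity arguments that are needed when sets of currents are separated, as in [Tos26].

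\begin{Lem}\label{Lem:duality} Let $\theta$ be a smooth closed real $(1,\,1)$-form and let $M>0$. If
$$\int_X\theta\wedge\gamma^{n-1}\geq M^{\frac{1}{n}}\,\bigg(\int_X\gamma^n\bigg)^{\frac{n-1}{n}}$$
for every Gauduchon metric $\gamma$, then $\Vol(\{\theta\})\geq M$.
\end{Lem}

\noindent {\it Proof.} Fix a K\"ahler metric $\omega$ and a smooth volume form $dV>0$ of total mass $M$. Let $E$ be the space of smooth real $(n-1,\,n-1)$-forms with the sup norm, and let $P\subset E$ be the open convex cone of positive definite ones. The matrix of $\gamma^{n-1}$ is a constant times the cofactor matrix of $\gamma$, so every $\Omega\in P$ equals $\gamma^{n-1}$ for a unique Hermitian metric $\gamma$ (cf. [Mic82]). Set
$$q(\Omega):=\int_X f_\gamma\,\gamma^n, \hspace{3ex}\mbox{where}\hspace{2ex} f_\gamma:=\bigg(\frac{dV}{\gamma^n}\bigg)^{\frac{1}{n}}.$$
In local coordinates, the integrand is $(\det\Omega)^{1/n}$ times a fixed volume form. Hence $q$ is continuous and, by Minkowski's determinant inequality, concave on $P$. By H\"older's inequality, $q(\Omega)\leq M^{1/n}(\int_X\gamma^n)^{(n-1)/n}$. The hypothesis therefore shows that the open convex set
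$$C:=\{(\Omega,\,t)\in P\times\R\,\,/\,\,t<q(\Omega)\}$$
does not meet the linear subspace $L:=\{(\Omega,\,\int_X\theta\wedge\Omega)\,\,/\,\,\Omega\in E,\ \partial\bar\partial\Omega=0\}$ of $E\times\R$.

By the Hahn-Banach theorem, some continuous linear form $(\Omega,\,t)\mapsto\int_XT\wedge\Omega-ct$ vanishes on $L$ and is positive on $C$. Here $T$ is a real $(1,\,1)$-current and $c\in\R$. Since $(\omega^{n-1},\,0)\in C$, we have $c\int_X\theta\wedge\omega^{n-1}=\int_XT\wedge\omega^{n-1}>0$. Thus $c>0$, and we may take $c=1$. We get
$$(i)\hspace{1ex}\int_X(T-\theta)\wedge\Omega=0 \hspace{2ex}\mbox{if}\hspace{1ex}\partial\bar\partial\Omega=0, \hspace{6ex} (ii)\hspace{1ex}\int_XT\wedge\Omega\geq q(\Omega)\hspace{2ex}\mbox{if}\hspace{1ex}\Omega\in P.$$
The $(n-1,\,n-1)$-component of a $d$-closed $(2n-2)$-form is $\partial\bar\partial$-closed. So, by $(i)$, the current $T-\theta$ annihilates all $d$-closed forms, hence is $d$-exact. The $\partial\bar\partial$-lemma gives $T\in\{\theta\}$, while $(ii)$ gives $T\geq 0$.

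Now fix a Hermitian metric $\gamma$ and apply $(ii)$ to $\varphi\,\gamma^{n-1}$ for all smooth functions $\varphi>0$. Since $q(\varphi\,\gamma^{n-1})=\int_X\varphi\,f_\gamma\,\gamma^n$, we find that $T\wedge\gamma^{n-1}\geq f_\gamma\,\gamma^n$ as measures. Taking absolutely continuous parts,
\begin{equation}\label{eqn:ac}T_{ac}\wedge\gamma^{n-1}\geq f_\gamma\,\gamma^n \hspace{3ex}\mbox{almost everywhere}.\end{equation}
Let $\gamma$ run through a countable dense set of metrics. By continuity, at almost every point $x$, inequality (\ref{eqn:ac}) holds for all positive definite forms $\gamma$ at $x$ simultaneously. For $\gamma=T_{ac}(x)+\varepsilon\,\omega(x)$, its left-hand side is at most $\gamma^n$. Thus $f_\gamma\leq 1$, i.e. $\gamma^n\geq dV$ at $x$. Letting $\varepsilon\downarrow 0$, we get $T_{ac}^n\geq dV$ almost everywhere, so $\Vol(\{\theta\})\geq\int_XT_{ac}^n\geq M$. \hfill $\Box$

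\vspace{2ex}

\noindent {\it Proof of Theorem \ref{The:volume}.} By Proposition \ref{Prop:degree}, Lemma \ref{Lem:duality} applies to $\theta=\alpha-\beta$. \hfill $\Box$

\section{A counterexample in bidegree $(2,\,2)$}\label{section:example}

In [Pop17], Theorem \ref{The:self} is obtained as the case $k=n$ of Theorem 5.3 of that paper. For K\"ahler classes satisfying (\ref{eqn:M}), the latter asserts in particular that
\begin{equation}\label{eqn:claimed}\int_X(\alpha-\beta)^k\wedge\Omega\geq\int_X(\alpha^k-k\,\alpha^{k-1}\wedge\beta)\wedge\Omega\geq 0\end{equation}
for every $k$ and every smooth $\partial\bar\partial$-closed $(n-k,\,n-k)$-form $\Omega\geq 0$. Section \ref{section:intersection}, including Remark \ref{Rem:upper}, proves the whole of the case $k=n$ of that theorem. The statement for general $k$ cannot be recovered, as the next example shows. It was suggested by the inequalities for projections of convex bodies in [GHP02].

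\begin{Prop}\label{Prop:example} For every $n\geq 3$, there exist a projective $n$-fold, K\"ahler classes on it satisfying (\ref{eqn:M}), and a smooth closed $(n-2,\,n-2)$-form $\Omega\geq 0$ such that both integrals in (\ref{eqn:claimed}) are negative for $k=2$.
\end{Prop}

\noindent {\it Proof.} Let $X$ be the blow-up of the vertex of the projective cone over the Segre embedding of $Y:=(\Proj^1)^{n-1}$. It is a $\Proj^1$-bundle over $Y$. Let $h$ be the pullback of the hyperplane class, and let $f_j$ be the pullback of the class of a point in the $j^{th}$ factor of $Y$. These classes have smooth semi-positive representatives, and $f_j^2=0$. A hyperplane avoiding the vertex cuts out a copy of $Y$ on which $h$ restricts to $f_1+\dots+f_{n-1}$. Hence
$$h^n=(n-1)!, \hspace{3ex} h^{n-1}.f_1=(n-2)!, \hspace{3ex} h^2.f_2\cdots f_{n-1}=h.f_1\cdots f_{n-1}=1.$$
Take $\{\alpha\}=h$ and $\{\beta\}=t\,f_1$ with $\frac{1}{2}<t<\frac{n-1}{n}$. Let $\Omega$ be the product of semi-positive representatives of $f_2,\dots,f_{n-1}$. Then $M=(n-2)!\,(n-1-nt)>0$, while both integrals equal $1-2t<0$. These strict inequalities persist when a small K\"ahler class is added to $\{\alpha\}$ and $\{\beta\}$. \hfill $\Box$

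\vspace{2ex}

The same example contradicts the first inequality of [Pop17, Proposition 5.1]. In its proof, the error made in regularising the approximate fixed point is taken to tend to $0$ with the regularisation parameter, although the fixed point itself varies with that parameter.

\section{Appendix: the Hovanskii-Teissier inequalities}\label{Appendix}

Nothing in this appendix is new. For the K\"ahler case of these inequalities, see [Gro90], [Dem93] and [DN06]. They are also recalled in the appendix of [Pop17], where they are not applied to Theorem \ref{The:self}. The following lemma is due to Alexandrov [Ale38], and its proof is the hyperbolic polynomial argument of G{\aa}rding [Gar59].

\begin{Lem}\label{Lem:Alexandrov} Let $\alpha,\omega_1,\dots,\omega_{n-2}$ be positive definite $(1,\,1)$-forms on the vector space $\C^n$ and let $\Omega:=\omega_1\wedge\dots\wedge\omega_{n-2}$. If a real $(1,\,1)$-form $u$ satisfies $u\wedge\alpha\wedge\Omega=0$, then $u^2\wedge\Omega\leq 0$.
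\end{Lem}

\noindent {\it Proof.} We show by induction on $m\in\{0,\dots,n-2\}$ that
$$\theta^{n-m}\wedge\omega_1\wedge\dots\wedge\omega_m\neq 0$$
for every $\theta=\theta'+i\,\theta''$, where $\theta',\theta''$ are real $(1,\,1)$-forms and $\theta''>0$. For $m=0$, diagonalise $\theta'$ with respect to $\theta''$. If the claim holds for some $m<n-2$, the non-constant polynomial $z\mapsto(\theta+z\,\omega_{m+1})^{n-m}\wedge\omega_1\wedge\dots\wedge\omega_m$ has all its zeros in $\{\mathrm{Im}\,z<0\}$. By the Gauss-Lucas theorem, its derivative does not vanish at $0$, which is the claim for $m+1$.

For $m=n-2$ and $\theta=u+it\,\alpha$, we get $u^2\wedge\Omega\neq t^2\,\alpha^2\wedge\Omega$ for all $t>0$. As $\alpha^2\wedge\Omega>0$, this forces $u^2\wedge\Omega\leq 0$. \hfill $\Box$

\begin{Prop}\label{Prop:HT} For K\"ahler metrics $\alpha,\beta$ on $X$, the numbers $s_k=\{\alpha\}^{n-k}.\,\{\beta\}^k$ satisfy $s_{k-1}\,s_{k+1}\leq s_k^2$ for $1\leq k\leq n-1$.
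\end{Prop}

\noindent {\it Proof.} Put $\Omega:=\alpha^{n-k-1}\wedge\beta^{k-1}$ and $c:=s_k/s_{k-1}$, so that $\int_X(\beta-c\,\alpha)\wedge\alpha\wedge\Omega=0$. The form $\alpha\wedge\Omega$ is closed and positive definite. Hence the operator $\varphi\mapsto(i\partial\bar\partial\varphi\wedge\alpha\wedge\Omega)/\alpha^n$ is elliptic and self-adjoint in $L^2(\alpha^n)$, and its kernel consists of the constants. By the Fredholm alternative, there is a smooth real function $\varphi$ such that $u:=\beta-c\,\alpha+i\partial\bar\partial\varphi$ satisfies $u\wedge\alpha\wedge\Omega=0$. Lemma \ref{Lem:Alexandrov} and Stokes' theorem give
$$0\geq\int_Xu^2\wedge\Omega=s_{k+1}-2c\,s_k+c^2s_{k-1}=s_{k+1}-\frac{s_k^2}{s_{k-1}},$$
as required. \hfill $\Box$

\vspace{4ex}

\noindent {\bf References.}

\begingroup
\setlength{\parindent}{0pt}\setlength{\parskip}{1ex}

[Ale38]\, A. D. Alexandrov --- {\it Zur Theorie der gemischten Volumina von konvexen K\"orpern IV} --- Mat. Sbornik {\bf 3} (1938), 227-251.

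[Bou02]\, S. Boucksom --- {\it On the Volume of a Line Bundle} --- Internat. J. Math. {\bf 13} (2002), 1043-1063.

[BDPP13]\, S. Boucksom, J.-P. Demailly, M. P\u{a}un, T. Peternell --- {\it The Pseudo-effective Cone of a Compact K\"ahler Manifold and Varieties of Negative Kodaira Dimension} --- J. Alg. Geom. {\bf 22} (2013), 201-248.

[Chi16]\, I. Chiose --- {\it The K\"ahler Rank of Compact Complex Manifolds} --- J. Geom. Anal. {\bf 26} (2016), 603-615.

[Dem93]\, J.-P. Demailly --- {\it A Numerical Criterion for Very Ample Line Bundles} --- J. Diff. Geom. {\bf 37} (1993), 323-374.

[DN06]\, T.-C. Dinh, V.-A. Nguy\^en --- {\it The Mixed Hodge-Riemann Bilinear Relations for Compact K\"ahler Manifolds} --- Geom. Funct. Anal. {\bf 16} (2006), 838-849.

[Gar59]\, L. G{\aa}rding --- {\it An Inequality for Hyperbolic Polynomials} --- J. Math. Mech. {\bf 8} (1959), 957-965.

[GHP02]\, A. Giannopoulos, M. Hartzoulaki, G. Paouris --- {\it On a Local Version of the Aleksandrov-Fenchel Inequality for the Quermassintegrals of a Convex Body} --- Proc. AMS {\bf 130} (2002), 2403-2412.

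[Gro90]\, M. Gromov --- {\it Convex Sets and K\"ahler Manifolds} --- Advances in Differential Geometry and Topology, World Scientific (1990), 1-38.

[Lam99]\, A. Lamari --- {\it Courants k\"ahl\'eriens et surfaces compactes} --- Ann. Inst. Fourier {\bf 49} (1999), 263-285.

[LMMQ26]\, B. Liu, X. Ma, G. Marinescu, X. Qin --- {\it Strong Transcendental Holomorphic Morse Inequality on Compact K\"ahler Manifolds} --- arXiv 2612.11167.

[Mic82]\, M. L. Michelsohn --- {\it On the Existence of Special Metrics in Complex Geometry} --- Acta Math. {\bf 149} (1982), 261-295.

[Pop16]\, D. Popovici --- {\it Sufficient Bigness Criterion for Differences of Two Nef Classes} --- Math. Ann. {\bf 364} (2016), 649-655.

[Pop17]\, D. Popovici --- {\it Volume and Self-Intersection of Differences of Two Nef Classes} --- Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) {\bf 17} (2017), 1255-1299; arXiv 1505.03457.

[Sul76]\, D. Sullivan --- {\it Cycles for the Dynamical Study of Foliated Manifolds and Complex Manifolds} --- Invent. Math. {\bf 36} (1976), 225-255.

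[Tos26]\, V. Tosatti --- {\it Transcendental Morse Inequality on K\"ahler Manifolds} --- arXiv 2608.30153.

[WN19]\, D. Witt Nystr\"om, with an appendix by S. Boucksom --- {\it Duality between the Pseudoeffective and the Movable Cone on a Projective Manifold} --- J. Amer. Math. Soc. {\bf 32} (2019), 675-689.

[Xia15]\, J. Xiao --- {\it Weak Transcendental Holomorphic Morse Inequalities on Compact K\"ahler Manifolds} --- Ann. Inst. Fourier {\bf 65} (2015), 1367-1379.

[Yau78]\, S.-T. Yau --- {\it On the Ricci Curvature of a Compact K\"ahler Manifold and the Complex Monge-Amp\`ere Equation, I} --- Comm. Pure Appl. Math. {\bf 31} (1978), 339-411.

\endgroup

\end{document}
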